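# The Brouwer degree of a Hölder map at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lellis and Inauen proved that the degree of a $C^{0,\alpha}$ map on a domain in $\mathbb R^n$ with $d$-dimensional boundary lies in $W^{\beta,p}$ for $0\le\beta<n/p-d/\alpha$. We prove the estimate on the critical line $\beta=n/p-d/\alpha$, for all $1<p\le n\alpha/d$, on a class of domains that includes Lipschitz domains and the Koch snowflake. The components of the map may have different Hölder exponents. For regular domains and exponents below $1$, we determine exactly which critical Besov and Lorentz spaces contain all such degrees. In particular, the Sobolev endpoint $p=1$ fails.

## 1. Introduction

Throughout, $n\ge2$, $\Omega\subset\mathbb R^n$ is nonempty, bounded and open, and $f_v=\deg(v,\Omega,\cdot)$. We write $[\cdot]_\alpha$ for the Hölder seminorm and $[\cdot]_{W^{\beta,p}}$ for the Gagliardo seminorm, which for $\beta=0$ means the $L^p$ norm.

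### Known results

Suppose that $\partial\Omega$ has box dimension $d$.

* Olbermann [O] proved that $f_v\in L^p$ for $v\in C^{0,\alpha}$ and $1\le p<n\alpha/d$.
* De Lellis and Inauen [DI] proved that $f_v\in W^{\beta,p}$ for $p\ge1$ and $0\le\beta<n/p-d/\alpha$. For the ball they gave counterexamples when $\beta>n/p-(n-1)/\alpha$.
* Züst [Z] allowed $v^i\in C^{0,\alpha_i}$. He proved that $f_v\in L^p$ for $1\le p<\frac1d\sum\alpha_i$, as conjectured in [DI], together with subcritical fractional variation bounds. He notes that for equal exponents this range is best possible "except possibly for the critical exponent".

Bouafia [Bo, §8] obtained a critical result under a different hypothesis. If $n-1<d<n\alpha$ and $1_\Omega\in W^{n-d,1}$, then $f_v\in W^{n-d/\alpha,1}\subset L^{n\alpha/d}$. For Lipschitz domains and the Koch snowflake, this hypothesis holds only when $d$ strictly exceeds the dimension of the boundary. To my knowledge, the critical case has therefore remained open for $\alpha<1$, even for the disc.

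### New results

Let $n-1\le d<n$. Call $\Omega$ **$d$-admissible** if one of the following holds.

* **(a)** $d=n-1$ and $\mathcal H^{n-1}(\partial\Omega)<\infty$.
* **(b)** The sums $\sum r_k^d$ are uniformly bounded over all finite disjoint families of balls $B(x_k,r_k)$ with $x_k\in\partial\Omega$ and $r_k\le1$.

Condition (b) holds whenever $\partial\Omega$ is Ahlfors $d$-regular.

**Theorem A.** *Let $\Omega$ be $d$-admissible, $d/n<\alpha\le1$, and*
$$1<p\le\frac{n\alpha}d,\qquad \beta=\frac np-\frac d\alpha .$$
*Then every $v\in C^{0,\alpha}(\overline\Omega,\mathbb R^n)$ satisfies $f_v\in W^{\beta,p}(\mathbb R^n)$ and*
$$[f_v]_{W^{\beta,p}}\le C(\Omega,n,d,\alpha,p)\,[v]_\alpha^{d/\alpha}.$$

This is a special case of a finer result. Fix $\alpha_1,\dots,\alpha_n\in(0,1]$ with $\tau:=\sum\alpha_i>d$, and put
$$a=\min_i\alpha_i,\qquad N=\frac\tau a,\qquad D=\frac da,\qquad p_*=\frac\tau d,\qquad |y|_*=\max_i|y_i|^{a/\alpha_i}.$$
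Let $X$ be the set of maps $v:\overline\Omega\to\mathbb R^n$ with $[v^i]_{\alpha_i}\le1$ for all $i$. It is complete in the uniform metric.

For $1\le p<p_*$ and $1\le q\le\infty$, define the critical Besov seminorms
$$[f]_{p,q}=\big\|t^{-\beta_p}\omega_p(f,t)\big\|_{L^q(dt/t)},\qquad \beta_p=\frac Np-D,\qquad \omega_p(f,t)=\sup_{|h|_*\le t}\|f(\cdot+h)-f\|_p .$$
They measure smoothness of order $(\tau/p-d)/\alpha_i$ in the $i$-th variable. If all $\alpha_i$ equal $\alpha$, then $\beta_p=n/p-d/\alpha$, and $[f]_{p,p}$ is equivalent to $[f]_{W^{\beta_p,p}}$ when $\beta_p<1$.

The Lorentz norms are $\|f\|_{L^{p_*,q}}=\|\sigma^{1/p_*}f^*(\sigma)\|_{L^q(d\sigma/\sigma)}$, where $f^*$ is the decreasing rearrangement. Finally, set
$$\operatorname{osc}(g,E)=\frac1{|E|^2}\int_E\int_E|g(x)-g(x')|\,dx\,dx',\qquad A(s,E)=s^{d-n}\int_E\operatorname{osc}(1_\Omega,B(x,s))\,dx,$$
$$M_d(\Omega)=\sup_{s>0}A(s,\mathbb R^n),\qquad V_d(\Omega)=\sup\sum_k r_k^d\operatorname{osc}(1_\Omega,B(x_k,r_k)).$$
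The last supremum is over finite families for which the balls $B(x_k,2r_k)$ are disjoint. We will see that $M_d(\Omega)\le4^nV_d(\Omega)$.

**Theorem B.** *Let $v\in X$ with $|v(\partial\Omega)|=0$.*

1. *If $M_d(\Omega)<\infty$, then $f_v\in L^1$ and $\|f_v\|_{L^{p_*,\infty}}+[f_v]_{p,\infty}\le CM_d(\Omega)$ for $1\le p<p_*$.*
2. *If $V_d(\Omega)<\infty$, then*
$$\|f_v\|_{L^{p_*,q}}+[f_v]_{p,q}\le CV_d(\Omega)\qquad\text{for }1<p<p_*,\ 1<q\le\infty .$$

*The constants depend only on $n,d,(\alpha_i),p,q$. If $\Omega$ is $d$-admissible, all these hypotheses hold for every $v\in X$.*

Part 2 is the main point. Taking $q=p_*$ and rescaling each component gives the critical case of Züst's theorem:
$$\int_{\mathbb R^n}|f_v|^{\tau/d}\le C\,V_d(\Omega)^{\tau/d}\prod_{i=1}^n[v^i]_{\alpha_i}.\tag{1}$$

Call $\Omega$ **$d$-regular** if there are $\kappa,r_0>0$ such that, for all $x\in\partial\Omega$ and $r\le r_0$:

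* $\kappa r^d\le\mathcal H^d(\partial\Omega\cap B(x,r))\le\kappa^{-1}r^d$;
* both $B(x,r)\cap\Omega$ and $B(x,r)\setminus\overline\Omega$ contain a ball of radius $\kappa r$.

Lipschitz domains ($d=n-1$) and the Koch snowflake ($d=\log4/\log3$) are examples. On every such domain, Theorem B is optimal.

**Theorem C.** *Let $\Omega$ be $d$-regular and let all $\alpha_i<1$. For a residual set of $v\in X$,*
$$f_v\notin L^{p_*,1},\qquad [f_v]_{p,1}=\infty\ \ (1\le p<p_*),\qquad [f_v]_{1,q}=\infty\ \ (1\le q<\infty).$$

Under these hypotheses, therefore, $[f_v]_{p,q}$ is finite for all $v\in X$ if and only if $\min(p,q)>1$ or $q=\infty$. In particular, Theorem A fails for $p=1$.

Box dimension alone cannot replace admissibility.

**Proposition D.** *If $n-1<d<\tau$, there exist $\Omega$ and $v\in X$ such that $|\{x:\operatorname{dist}(x,\partial\Omega)<s\}|\le Cs^{n-d}$ for $s\le1$, but $\|f_v\|_{L^{p_*,q}}=[f_v]_{p,q}=\infty$ for all $1\le p<p_*$ and $q<\infty$.*

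We also obtain a critical Banchoff–Pohl inequality for rough curves.

**Corollary E.** *Let $\gamma=(\gamma^1,\gamma^2)$ be a continuous closed plane curve. Suppose that $\gamma^i$ has finite $p_i$-variation, where $p_i\ge1$ and $\tau=1/p_1+1/p_2>1$. Then*
$$\int_{\mathbb R^2}|\operatorname{wind}(\gamma,y)|^{\tau}\,dy\le C(p_1,p_2)\,\|\gamma^1\|_{p_1\text{-var}}\|\gamma^2\|_{p_2\text{-var}}.$$

The rectifiable case is classical [BP]. For rough curves, integrability with exponents strictly below $\tau$ was proved in [BNQ] and [G] when $p_1=p_2$, and in [S] in general.

### Method and credits

We first show that the packing condition $V_d(\Omega)<\infty$ passes from $1_\Omega$ to $f_v$. This step uses the familiar device of estimating a Jacobian through an extension in one extra variable, as in [BN]. Packing conditions on oscillations go back to John–Nirenberg and Brudnyi.

We then show that such a condition forces the oscillations at all locations and scales to form a weak $\ell^1$ sequence. This is a fractional, anisotropic analogue of the weak $\ell^1$ theorem for $BV$ in [CDPX] and [CDDD]. The use of annuli and of counting branch points has antecedents in [CDPX] and [Br].

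## 2. Preliminaries

Write $\langle g\rangle_E$ for the mean of $g$ on $E$. For every constant $b$,
$$\langle|g-\langle g\rangle_E|\rangle_E\le\operatorname{osc}(g,E)\le2\langle|g-b|\rangle_E.\tag{2}$$
Consequently, for $E\subset F$,
$$|\langle g\rangle_E-\langle g\rangle_F|+\operatorname{osc}(g,E)\le3\frac{|F|}{|E|}\operatorname{osc}(g,F).\tag{3}$$

Since $a/\alpha_i\le1$, the expression $|y-z|_*$ is a metric. Let $\delta_r=\operatorname{diag}(r^{\alpha_1},\dots,r^{\alpha_n})$. The open balls of this metric are the boxes
$$R(y,t)=y+\delta_{t^{1/a}}(-1,1)^n,\qquad |R(y,t)|=2^nt^N.$$
We extend each $v\in X$ to $\mathbb R^n$, component by component, with the same seminorms. Then $|v(x)-v(x')|_*\le|x-x'|^a$.

For $j\in\mathbb Z$, put $t_j=2^{-j}$ and $G_j=\prod_i t_j^{\alpha_i/a}\mathbb Z$. Let $\pi_j:\mathbb R^n\to G_j$ round each coordinate down. Then $|z-\pi_jz|_*<t_j$, and each fibre of $\pi_j$ has volume $t_j^N$. A box of radius $Lt_j$ contains at most $C(L)$ points of $G_j$.

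For a locally integrable function $f$, define
$$m(y,t)=t^D\operatorname{osc}(f,R(y,t)),\qquad c_{j,y}=m(y,3t_j)\quad(y\in G_j),\qquad F_j(z)=\langle f\rangle_{R(z,t_j)}.$$

**Lemma 1.** *If $\Omega$ is $d$-admissible, then $V_d(\Omega)<\infty$ and $|v(\partial\Omega)|=0$ for all $v\in X$.*

*Proof.* In case (a), $\Omega$ has finite perimeter [AFP, Proposition 3.62]. By the Poincaré inequality, $r^{n-1}\operatorname{osc}(1_\Omega,B(x,r))$ is at most a constant times the perimeter of $\Omega$ in $B(x,r)$. Summing gives $V_d(\Omega)<\infty$.

In case (b), a ball $B(x,r)$ with nonzero oscillation contains a point $x'\in\partial\Omega$, and $B(x',\min(r,1))\subset B(x,2r)$. Moreover,
$$r^d\operatorname{osc}(1_\Omega,B(x,r))\le r^d\min(1,C|\Omega|r^{-n})\le C(\Omega)\min(r,1)^d.$$
So again $V_d(\Omega)<\infty$.

In both cases $\mathcal H^d(\partial\Omega)<\infty$. In case (b) this holds because maximal $r$-separated subsets of $\partial\Omega$ have $O(r^{-d})$ points. Hence $\mathcal H^\tau(\partial\Omega)=0$. Since $v$ maps a set of diameter $r$ into a box of volume $r^\tau$, the set $v(\partial\Omega)$ is null. ∎

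The next embedding is classical. We include a proof for completeness.

**Lemma 2.** *If $f\in L^1$, $1\le p<p_*$ and $1\le q\le\infty$, then $\|f\|_{L^{p_*,q}}\le C[f]_{p,q}$.*

*Proof.* Put $e_j=t_j^{-\beta_p}\omega_p(f,t_j)$. By monotonicity of $\omega_p$, we have $\|e\|_{\ell^q}\approx[f]_{p,q}$. Minkowski's inequality gives $\|f-F_j\|_p\le t_j^{\beta_p}e_j$. By (3) and Hölder's inequality,
$$|F_{j+1}(z)-F_j(z)|\le C\operatorname{osc}(f,R(z,t_j))\le Ct_j^{-N/p}\omega_p(f,2t_j)\le Ct_j^{-D}e_{j-1}.$$
Also $F_j\to0$ uniformly as $j\to-\infty$, and $f^*(t_j^N)\le\|F_j\|_\infty+t_j^{-N/p}\|f-F_j\|_p$. Therefore
$$t_j^Df^*(t_j^N)\le C\sum_{k\le j}2^{-(j-k)D}e_k .$$
The $\ell^q$ norm of the left side is comparable to $\|f\|_{L^{p_*,q}}$. Young's convolution inequality finishes the proof. ∎

## 3. The degree inherits the packing condition

In this section $v\in X$, $|v(\partial\Omega)|=0$ and $f=f_v$.

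**Proposition 3.** *If $M_d(\Omega)<\infty$, then $f\in L^1$. Moreover, for all $y$ and $t$, with $r=t^{1/a}$,*
$$m(y,t)\le C\int_0^r\Big(\frac sr\Big)^{\tau-d}A\big(s,v^{-1}(R(y,2t))\big)\,\frac{ds}s.\tag{4}$$

*Proof.* **Smoothing.** Let $u=1_\Omega$. Let $u_s,v_s$ be the convolutions of $u,v$ with a standard nonnegative mollifier supported in $B(0,s)$. The derivatives of the mollifier in $x$ and $s$ have integral zero. Hence
$$|v_s-v|_*\le s^a,\qquad|\nabla v_s^i|+|\partial_sv_s^i|\le Cs^{\alpha_i-1},\qquad(|\nabla u_s|+|\partial_su_s|)(x)\le\frac Cs\operatorname{osc}(u,B(x,s)).$$
In particular $|\det\nabla v_s|\le Cs^{\tau-n}$. The $i$-th column of the adjugate $\operatorname{adj}\nabla v_s$ does not involve $v_s^i$, and it is bounded by $Cs^{\tau-\alpha_i-n+1}$.

By the area formula, the function
$$f^{(s)}(z)=\sum_{v_s(x)=z}u_s(x)\operatorname{sgn}\det\nabla v_s(x)$$
is integrable, and for $\varphi\in C_c^\infty(\mathbb R^n)$,
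$$I(s):=\int f^{(s)}\varphi=\int u_s\,\varphi(v_s)\det\nabla v_s\,dx.$$
Piola's identity gives
$$\partial_s[\varphi(v_s)\det\nabla v_s]=\operatorname{div}[\varphi(v_s)(\operatorname{adj}\nabla v_s)\partial_sv_s].$$
Integrating by parts,
$$I'(s)=\int\varphi(v_s)\big[\partial_su_s\det\nabla v_s-\nabla u_s\cdot(\operatorname{adj}\nabla v_s)\partial_sv_s\big]dx.$$
Thus
$$|I'(s)|\le C\|\varphi\|_\infty s^{\tau-d-1}A(s,E)\qquad\text{whenever }E\supset\{\varphi\circ v_s\ne0\}.\tag{5}$$

**Identification of the limit.** Taking $E=\mathbb R^n$ in (5) gives $\|f^{(s)}-f^{(s')}\|_1\le CM_d(\Omega)s^{\tau-d}$ for $s'<s$. So $f^{(s)}$ converges in $L^1$ as $s\to0$.

Suppose that $z$ has $|\cdot|_*$-distance greater than $2s^a$ from $v(\partial\Omega)$. Then $v_s^{-1}(z)$ avoids the closed $s$-neighbourhood of $\partial\Omega$, so $u_s=u$ on $v_s^{-1}(z)$. The linear homotopy from $v$ to $v_s$ also avoids $z$ on $\partial\Omega$. If $z$ is a regular value of $v_s$, it follows that
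$$f^{(s)}(z)=\deg(v_s,\Omega,z)=f(z).$$
By Sard's theorem, $f^{(1/k)}\to f$ almost everywhere. Hence $f\in L^1$ and $I(s)\to\int f\varphi$ as $s\to0$.

**The local estimate.** Let $R=R(y,t)$ and $E=v^{-1}(R(y,2t))$. For $s\le r$ we have $v_s^{-1}(R)\subset E$. Take $\varphi\in C_c^\infty(R)$ with $|\varphi|\le1$ and $\int\varphi=0$.

There is $\psi\in C_c^\infty(R,\mathbb R^n)$ with $\operatorname{div}\psi=\varphi$ and $|\psi^i|\le Cr^{\alpha_i}$. By dilation it suffices to construct it for $R=(-1,1)^n$. Fix $\eta\in C_c^\infty(-1,1)$ with integral $1$. Put $\varphi_0=\varphi$ and $\varphi_i=\eta(z_i)\int\varphi_{i-1}\,dz_i$, so that $\varphi_n=0$. Then take $\psi^i$ to be the compactly supported primitive of $\varphi_{i-1}-\varphi_i$ in the variable $z_i$.

By Piola's identity, $\varphi(v_s)\det\nabla v_s=\operatorname{div}[(\operatorname{adj}\nabla v_s)\psi(v_s)]$. For $r/2\le s\le r$ this gives
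$$|I(s)|=\Big|\int\nabla u_s\cdot(\operatorname{adj}\nabla v_s)\psi(v_s)\,dx\Big|\le Cs^{\tau-d}A(s,E).$$
Average the inequality $|\int f\varphi|\le|I(s)|+\int_0^r|I'|$ over $s\in[r/2,r]$ and use (5). The result is
$$\Big|\int f\varphi\Big|\le C\int_0^rs^{\tau-d}A(s,E)\frac{ds}s.$$
By duality the same bound holds for $\int_R|f-\langle f\rangle_R|$. Since $t^D/|R|=2^{-n}r^{d-\tau}$, estimate (4) follows. ∎

For any measurable $E$ and $s>0$,
$$A(s,E)=s^{d-n}\int_{[0,4s)^n}\ \sum_{x\in E\cap(z+4s\mathbb Z^n)}\operatorname{osc}(1_\Omega,B(x,s))\,dz.$$
Hence there is a finite $4s$-separated set $Y\subset E$ with
$$A(s,E)\le4^n\sum_{x\in Y}s^d\operatorname{osc}(1_\Omega,B(x,s)).\tag{6}$$
In particular $M_d(\Omega)\le4^nV_d(\Omega)$.

**Proposition 4.** *Suppose $V_d(\Omega)<\infty$. If finitely many boxes $R(y_k,4\rho_k)$ are disjoint, then $\sum_km(y_k,\rho_k)\le CV_d(\Omega)$.*

*Proof.* Let $E_k=v^{-1}(R(y_k,2\rho_k))$. By (4), there is $s_k\le\rho_k^{1/a}$ with $m(y_k,\rho_k)\le CA(s_k,E_k)$. Choose $Y_k\subset E_k$ as in (6).

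For fixed $k$, the balls $B(x,2s_k)$ with $x\in Y_k$ are disjoint. Since $(2s_k)^a\le2\rho_k$, the map $v$ sends them into $R(y_k,4\rho_k)$. So balls belonging to different $k$ are disjoint too. Now sum (6) over $k$. ∎

## 4. From packings to all scales

Proposition 4 controls only disjoint boxes. The next theorem controls all boxes, including nested ones. In this section all distances are measured with $|\cdot|_*$.

**Theorem 5.** *Let $n\ge2$, $0<D<N$ and $f\in L^1_{\rm loc}(\mathbb R^n)$. Suppose that $\sum_km(y_k,\rho_k)\le M$ whenever finitely many boxes $R(y_k,4\rho_k)$ are disjoint. Then, for all $\lambda>0$,*
$$\mathcal N(\lambda):=\#\{(j,y):j\in\mathbb Z,\ y\in G_j,\ c_{j,y}>\lambda\}\le\frac{CM}\lambda.$$

We need three lemmas. The first says that boxes with large oscillation lie near a small set of points.

**Lemma 6.** *For each $\eta>0$ there is a set $Z$ with $\#Z\le M/\eta$ such that, whenever $m(w,t)>\eta$, some $z\in Z$ satisfies $|z-w|_*\le8t$.*

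*Proof.* Let $k=\lfloor M/\eta\rfloor$. If $k=0$ there are no such pairs $(w,t)$, so assume $k\ge1$.

Take finitely many pairs with $m(w,t)>\eta$, ordered by increasing $t$. Select a pair if its box $R(w,4t)$ misses the corresponding boxes already selected. At most $k$ pairs are selected. Every pair $(w,t)$ in the family has a selected centre within distance $8t$ of $w$.

Now consider the compact space $(\mathbb R^n\cup\{\infty\})^k$. For each pair with $m(w,t)>\eta$, the tuples having an entry in $\overline{R(w,8t)}$ form a closed set. We have shown that these sets have the finite intersection property. Let $Z$ consist of the finite entries of a tuple in their intersection. ∎

The second lemma is a version of the well-separated pair bound of [CK].

**Lemma 7.** *Let $Z$ be finite and $0<\delta<1<L$. The number of pairs $(j,y)$, with $y\in G_j$, for which $R(y,Lt_j)$ contains two points of $Z$ at distance at least $\delta t_j$ is at most $C(\delta,L)\#Z$.*

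*Proof.* Choose maximal $t_j$-separated sets $Z_j\subset Z$ with $Z_j\subset Z_{j+1}$, starting from a single point for very negative $j$. Fix $k$ with $2^{-k}\le\delta/2$ and $2^k\ge2(L+1)$.

Suppose $(j,y)$ is counted. Each of the two given points is at distance less than $t_{j+k}$ from a point of $Z_{j+k}$. These two points of $Z_{j+k}$ are distinct and lie in $R(y,(L+1)t_j)$. Their distance is less than $t_{j-k}$, so they cannot both lie in $Z_{j-k}$. Thus $R(y,(L+1)t_j)$ meets $Z_{j+k}\setminus Z_{j-k}$.

A point of $Z$ belongs to $Z_{j+k}\setminus Z_{j-k}$ for at most $2k$ values of $j$. For each such $j$, it lies in at most $C(L)$ of these boxes. ∎

The third lemma is where $n\ge2$ is needed.

**Lemma 8.** *For $0<\varepsilon\le1/2$ there is $C_\varepsilon$ such that, for all $z$ and $t$,*
$$m(z,t)\le4(2\varepsilon)^{N-D}m(z,2\varepsilon t)+C_\varepsilon\sup\{m(w,\varepsilon t/16):\varepsilon t\le|w-z|_*\le t\}.$$

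*Proof.* By translation and dilation, assume $z=0$ and $t=1$. Denote the supremum by $\Theta$.

The annulus $S=\{\varepsilon\le|w|_*\le1\}$ is compact and, since $n\ge2$, connected. Fix a finite cover of $S$ by boxes $R(w_k,\varepsilon/16)$ with $w_k\in S$. Its intersection graph is connected. By (3), the means of $f$ on two intersecting boxes differ by at most $C_\varepsilon\Theta$. So there is a constant $b$ with
$$\int_S|f-b|\le C_\varepsilon\Theta.$$

Let $R'=R(0,2\varepsilon)$, so that $|R'\cap S|\ge|R'|/2$. Average the inequality $|f(y)-b|\le|f(y)-f(y')|+|f(y')-b|$ over $y'\in R'\cap S$, and integrate over $y\in R'$. This gives
$$\int_{R'}|f-b|\le2|R'|\operatorname{osc}(f,R')+2\int_S|f-b|.$$
Since $R(0,1)\subset R'\cup S$, (2) yields
$$\operatorname{osc}(f,R(0,1))\le4(2\varepsilon)^N\operatorname{osc}(f,R')+C_\varepsilon\Theta,$$
which is the claim. ∎

*Proof of Theorem 5.* We will choose an integer $K\ge1$ and then $\vartheta\in(0,1]$, both independent of $f$ and $\lambda$. The constants $c_1,c_2,C_1$ below do not depend on these choices. Put $\varepsilon=2^{-K-6}$, and let $Z$ be given by Lemma 6 with $\eta=\vartheta\lambda$.

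Suppose $c_{j,y}>\lambda$. There is $z\in Z$ with $|z-y|_*\le24t_j$. Put $t=32t_j$. Then $R(y,3t_j)\subset R(z,t)$, so $m(z,t)>c_1\lambda$ by (3). Note that $2\varepsilon t=t_{j+K}$. One of the two terms in Lemma 8 must exceed $c_1\lambda/2$.

*Case 1: the first term does.* Let $y'=\pi_{j+K}z$. Since $R(z,t_{j+K})\subset R(y',3t_{j+K})$, (3) gives
$$c_{j+K,y'}>\Lambda\lambda,\qquad\Lambda:=c_22^{K(N-D)}.$$
Also $|y-y'|_*\le25t_j$. So each pair $(j+K,y')$ arises from at most $C_1$ pairs $(j,y)$, where $C_1\ge1$. Case 1 therefore accounts for at most $C_1\mathcal N(\Lambda\lambda)$ pairs. Since $N>D$, we can fix $K$ so that $\Lambda\ge2C_1$.

*Case 2: the second term does.* Fix $\vartheta=\min(1,c_1/(2C_\varepsilon))$. There is $w$ with $\varepsilon t\le|w-z|_*\le t$ and $m(w,\varepsilon t/16)>\eta$. Hence some $z'\in Z$ satisfies $|z'-w|_*\le\varepsilon t/2$. Then
$$|z-z'|_*\ge16\varepsilon t_j,\qquad z,z'\in R(y,60t_j).$$
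By Lemma 7, Case 2 accounts for at most $C\#Z\le C_2M/\lambda$ pairs.

We have proved that
$$\mathcal N(\lambda)\le C_1\mathcal N(\Lambda\lambda)+C_2M/\lambda.$$
Since $m\le M$ everywhere, $\mathcal N(\Lambda^k\lambda)=0$ for large $k$. Iterating gives
$$\mathcal N(\lambda)\le \frac{C_2M}\lambda\sum_{k\ge0}\Big(\frac{C_1}\Lambda\Big)^k\le\frac{2C_2M}\lambda.\qquad∎$$

## 5. Proofs of the positive results

*Proof of Theorem B.* Let $f=f_v$, which is integrable by Proposition 3. Fix $1\le p<p_*$ and put
$$b_j=\Big(\sum_{y\in G_j}c_{j,y}^p\Big)^{1/p}.$$
If $|h|_*\le t_j$, the boxes $R(z,t_j)$, $R(z,t_{j+1})$ and $R(z+h,t_j)$ all lie in $R(\pi_jz,3t_j)$. By (3),
$$|F_{j+1}(z)-F_j(z)|+|F_j(z+h)-F_j(z)|\le Ct_j^{-D}c_{j,\pi_jz}.$$
Taking $L^p$ norms,
$$\|F_{j+1}-F_j\|_p+\omega_p(F_j,t_j)\le Ct_j^{\beta_p}b_j.$$
Since $F_j\to f$ in $L^1$ as $j\to\infty$, telescoping gives
$$t_j^{-\beta_p}\omega_p(f,t_j)\le C\sum_{k\ge j}2^{-(k-j)\beta_p}b_k.$$
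As $\beta_p>0$, Young's inequality and Lemma 2 yield
$$\|f\|_{L^{p_*,q}}+[f]_{p,q}\le C\|b\|_{\ell^q}.\tag{7}$$

For part 1, the boxes $R(y,6t_j)$ with $y\in G_j$ have bounded overlap. Summing (4) gives $b_j\le\sum_yc_{j,y}\le CM_d(\Omega)$. Apply (7) with $q=\infty$.

For part 2, Proposition 4 and Theorem 5 show that the $k$-th largest of all the numbers $c_{j,y}$ is at most $CV_d(\Omega)/k$. With $\ell=\min(p,q)>1$, we get
$$\|b\|_{\ell^q}\le\Big(\sum_{j,y}c_{j,y}^\ell\Big)^{1/\ell}\le CV_d(\Omega).$$
Apply (7) again. The final assertion of the theorem is Lemma 1. ∎

*Proof of Theorem A.* We may assume $H=[v]_\alpha>0$. Apply Theorem B to $v/H$ with $q=p$, using the Besov estimate if $p<p_*$ and the Lorentz estimate if $p=p_*$. Since $f_v(y)=f_{v/H}(y/H)$, the seminorm is multiplied by $H^{n/p-\beta}=H^{d/\alpha}$. Also $f_v\in L^1\cap L^{p_*}\subset L^p$. ∎

*Proof of Corollary E.* Parametrize $\gamma$ on $[0,1]$. If a component is constant, the winding number vanishes almost everywhere. Otherwise rescale both variation norms to $1$.

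The $p_i$-th power of the $p_i$-variation is continuous and superadditive as a function of the interval [FV, Proposition 5.8]. So
$$\sigma(s)=\frac13\Big(s+\sum_i\|\gamma^i\|^{p_i}_{p_i\text{-var};[0,s]}\Big)$$
is an increasing homeomorphism of $[0,1]$, and $|\gamma^i(s)-\gamma^i(s')|^{p_i}\le3|\sigma(s)-\sigma(s')|$.

Thus $\gamma\circ\sigma^{-1}$, regarded as a map on the unit circle, extends to a map $v$ of the disc with $[v^i]_{1/p_i}\le C$. Its degree is the winding number of $\gamma$. Apply (1) with $d=1$. ∎

## 6. Proof of Theorem C

Assume that $\Omega$ is $d$-regular and all $\alpha_i<1$. Constants $c,C$ now depend only on $\Omega$ and the exponents. Maps on $\mathbb R^n$ are identified with their restrictions to $\overline\Omega$.

We use two standard consequences of Ahlfors regularity, valid for $r\le r_0$:

* If $x\in\partial\Omega$ and $r\le s\le r_0$, then $\partial\Omega\cap B(x,s)$ contains an $r$-separated set of at least $c(s/r)^d$ points.
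* An $r$-separated subset of $\partial\Omega$ has at most $C(s/r)^d$ points in any ball of radius $s\ge r$.

### 6.1. Three tools

**Perturbations.** Call $v:\mathbb R^n\to\mathbb R^n$ *tame* if it is Lipschitz and $[v^i]_{\alpha_i}<1$ for all $i$. Tame maps are dense in $X$: extend, mollify, and multiply by a constant slightly less than $1$.

If $v$ is tame, there is $\eta_v>0$ such that
$$\|g\|_\infty\le\eta_v\ \text{ and }\ [g^i]_{\alpha_i}\le\tfrac12\text{ for all }i\quad\Longrightarrow\quad v+g\in X.\tag{8}$$
Indeed, choose $\ell>0$ with $\operatorname{Lip}(v)\ell^{1-\alpha_i}\le1/2$ for all $i$. This handles pairs of points at distance at most $\ell$. For the other pairs it suffices that $[v^i]_{\alpha_i}+2\eta_v\ell^{-\alpha_i}\le1$.

**Plateaus.** Let $Y$ be a finite $4s$-separated set. Define
$$\Phi_{Y,s}(z)=x+2(|z-x|-s)_+\frac{z-x}{|z-x|}\qquad\text{on }B(x,2s),\ x\in Y,$$
and let $\Phi_{Y,s}$ be the identity elsewhere. This map is $2$-Lipschitz, moves points by at most $s$, and equals $x$ on $B(x,s)$. For Lipschitz $v$, it follows that
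$$\|v\circ\Phi_{Y,s}-v\|_\infty\le s\operatorname{Lip}(v),\qquad[v^i\circ\Phi_{Y,s}-v^i]_{\alpha_i}\le Cs^{1-\alpha_i}\operatorname{Lip}(v).\tag{9}$$

**Bubbles.** Let $U=B(-e_1,1)$, where $e_1$ is the first basis vector. Take a Lipschitz cutoff $0\le\chi\le1$ equal to $1$ on $B(0,2)$ and to $0$ outside $B(0,3)$. Set
$$P(x)=\chi(x)\,(|x_1|-1,x_2,\dots,x_n)+(1-\chi(x))e_1.$$
This map has no zero in $\{|x|\ge2\}$. So $|P|\ge\kappa'$ there, for some $0<\kappa'\le\min(\kappa,1)$.

Let $\Pi$ be the nearest-point projection onto the closed unit ball, and put $W=\Pi(P/\kappa')-e_1$. Then $W$ is Lipschitz, takes values in $\overline U$, and vanishes outside $B(0,3)$. Moreover
$$W^{-1}(U)=B(e_1,\kappa')\cup B(-e_1,\kappa').$$
On the first of these balls, $W$ is an orientation-preserving affine bijection onto $U$.

Given $x\in\partial\Omega$ and $r\le r_0$, choose balls
$$B(x_+,\kappa r)\subset B(x,r)\cap\Omega,\qquad B(x_-,\kappa r)\subset B(x,r)\setminus\overline\Omega.$$
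Let $T$ be an orientation-preserving similarity with $Tx_\pm=\pm e_1$. Its ratio lies between $1/r$ and $1/(\kappa r)$. Define
$$w_{x,r}=\theta\,\delta_r(W\circ T),\qquad U_r=\theta\,\delta_rU.$$
The bubble $w_{x,r}$ vanishes outside $B(x,4r)$ and satisfies $[w_{x,r}^i]_{\alpha_i}\le C\theta$. A sum of bubbles with disjoint balls $B(x,4r)$ has seminorms at most $2C\theta$. Fix $\theta\in(0,1/2]$ so that this bound is at most $1/8$. Then $U_r\subset R(0,r^a)$ and $|U_r|=cr^\tau$.

Suppose that $h\in X$ is constant on each of finitely many disjoint balls $B(x_k,4r_k)$, with $x_k\in\partial\Omega$. For $h'=h+\sum_kw_{x_k,r_k}$, we claim that
$$f_{h'}=f_h+\sum_k1_{h(x_k)+U_{r_k}}\quad\text{a.e.}\tag{10}$$
Take $y$ outside the null set $h(\partial\Omega)\cup\bigcup_k(h(x_k)+\partial U_{r_k})$. Neither map takes the value $y$ on $\partial\Omega$ or on the boundaries of the balls. Outside the balls the maps agree.

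In $\Omega\cap B(x_k,4r_k)$, the map $h$ omits $y$. In that set, $y$ has exactly one preimage under $h'$, with positive Jacobian, if $y\in h(x_k)+U_{r_k}$, and none otherwise. Additivity of the degree proves (10).

### 6.2. Reduction to two density statements

For $\epsilon>0$ and a constant $c_0>0$, define
$$\mathcal O_\epsilon=\Big\{v\in X:\int_0^\epsilon\sigma^{1/p_*}f_v^*(\sigma)\frac{d\sigma}\sigma>c_0\Big\},$$
$$\mathcal O'_\epsilon=\big\{v\in X:\ \omega_1(f_v,t)>c_0t^{N-D}\text{ for some }0<t<\epsilon\big\}.$$
If $v_k\to v$ in $X$, then $f_{v_k}\to f_v$ off the null set $v(\partial\Omega)$. In particular $f_v^*\le\liminf f_{v_k}^*$. By Fatou's lemma, both sets are open.

We show below that, for some $c_0$ independent of $\epsilon$, both sets are dense. Then $\bigcap_k(\mathcal O_{1/k}\cap\mathcal O'_{1/k})$ is residual, and it is dense by Baire's theorem. Its elements satisfy
$$f_v\notin L^{p_*,1},\qquad\limsup_{t\to0}t^{D-N}\omega_1(f_v,t)>0.$$
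The first property and Lemma 2 give $[f_v]_{p,1}=\infty$. The second and the monotonicity of $\omega_1$ give $[f_v]_{1,q}=\infty$ for $q<\infty$.

It remains to approximate a given tame map $v$ by elements of each set.

### 6.3. Density of $\mathcal O_\epsilon$

We create many plateaus and place bubbles of a different size on each.

For small $s$, choose a $4s$-separated set $Y=\{x_1,\dots,x_K\}\subset\partial\Omega$ with $K\ge cs^{-d}$. Put $h=v\circ\Phi_{Y,s}$. For $r\ll s$, let $r_k=2^{-k}r$.

In $\partial\Omega\cap B(x_k,s/2)$, choose $n_k\ge c(s/r_k)^d$ points that are $8r_k$-separated. Add to $h$ a bubble of scale $r_k$ at each of these points, for every $k$, and call the result $h'$. By (8) and (9), $h$ and $h'$ lie in $X$ and are as close to $v$ as we wish when $s$ is small.

By (10), $f_{h'}-f_h\ge n_k$ on a set of measure $|U_{r_k}|$. With $\sigma_k=|U_{r_k}|/3$, this gives
$$n_k\le(f_{h'}-f_h)^*(2\sigma_k)\le f_{h'}^*(\sigma_k)+f_h^*(\sigma_k).$$
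We have $\sigma_k^{1/p_*}n_k\ge cs^d$. The map $h$ does not depend on $r$, and $f_h\in L^{p_*}$ by Theorem B. So $\sigma^{1/p_*}f_h^*(\sigma)\to0$ as $\sigma\to0$. For sufficiently small $r$, we conclude that
$$\sigma_k<\epsilon,\qquad\sigma_k^{1/p_*}f_{h'}^*(\sigma_k)\ge cs^d\qquad(1\le k\le K).$$
Since $\tau>1$, the intervals $(\sigma_k/2,\sigma_k)$ are disjoint. Therefore
$$\int_0^\epsilon\sigma^{1/p_*}f_{h'}^*(\sigma)\frac{d\sigma}\sigma\ge cKs^d\ge c.$$
So $h'\in\mathcal O_\epsilon$, provided $c_0$ is smaller than this last constant.

### 6.4. Density of $\mathcal O'_\epsilon$

Now we need about $r^{-d}$ bubbles of the same scale $r$, with separated images. We separate the images by a random series, in the spirit of [H].

Let $0\le\zeta\le1$ be Lipschitz, equal to $1$ on $[0,1]^n$, and supported in $[-1,2]^n$. Let $\xi_{j,z}$ be independent and uniformly distributed on $[-1,1]^n$. Put
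$$g(x)=\theta'\sum_{j\ge j_0}\sum_{z\in\mathbb Z^n}\zeta(2^jx-z)\,\delta_{2^{-j}}\xi_{j,z}.$$
Since $0<\alpha_i<1$,
$$|g^i(x)-g^i(x')|\le C\theta'\sum_j2^{-j\alpha_i}\min(1,2^j|x-x'|)\le C\theta'|x-x'|^{\alpha_i}.$$
Fix $\theta'>0$, independently of $j_0$, so that $[g^i]_{\alpha_i}\le1/8$ for every realization. Then take $j_0$ large, so that $\|g\|_\infty\le C2^{-j_0a}$ is as small as we wish. Write $\tilde v=v+g$.

For $x\ne x'$, let $j\ge j_0$ be minimal with $3\sqrt n\,2^{-j}<|x-x'|$. Some $z$ satisfies $\zeta(2^jx-z)=1$ and $\zeta(2^jx'-z)=0$. Condition on all variables except $\xi_{j,z}$. Then $\tilde v(x)-\tilde v(x')$ is uniformly distributed on a box of volume $(2\theta')^n2^{-j\tau}$. With $t=r^a$, we obtain
$$\mathbb P\big(|\tilde v(x)-\tilde v(x')|_*<4t\big)\le Cr^\tau\big(|x-x'|^{-\tau}+2^{j_0\tau}\big).$$

Let $L\ge16$. For small $r$, choose an $Lr$-separated set $Y\subset\partial\Omega$ with $\#Y\ge c(Lr)^{-d}$. Fix $x\in Y$ and sum over dyadic annuli around $x$. Since $\tau>d$,
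$$\sum_{x'\in Y\setminus\{x\}}\mathbb P\big(|\tilde v(x)-\tilde v(x')|_*<4t\big)\le CL^{-\tau}+C2^{j_0\tau}r^{\tau-d}.$$
Fix $L$ so that the first term is at most $1/4$. This choice is independent of $v$, $j_0$ and $\epsilon$. For small $r$, the second term is also at most $1/4$. Hence, for some realization, there is $Y'\subset Y$ with $\#Y'\ge\#Y/2\ge cr^{-d}$ and
$$|\tilde v(x)-\tilde v(x')|_*\ge4t\qquad\text{for distinct }x,x'\in Y'.$$

Set
$$h=\tilde v\circ\Phi_{Y',4r},\qquad h'=h+\sum_{x\in Y'}w_{x,r}.$$
For small $r$, (9) shows that the seminorms of $h-v$ and $h'-v$ are at most $\frac18+\frac14+\frac18$. By (8), both maps lie in $X$ and are as close to $v$ as we wish.

By (10), $f_{h'}-f_h$ is the indicator function of
$$S=\bigcup_{x\in Y'}(\tilde v(x)+U_r),\qquad |S|\ge cr^{\tau-d}=ct^{N-D}.$$
Since $U_r\subset R(0,t)$ and the centres are $4t$-separated, $S$ is disjoint from $S+e$ whenever $|e|_*=2t$. Therefore
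$$\omega_1(f_h,2t)+\omega_1(f_{h'},2t)\ge2|S|\ge ct^{N-D}.$$
If $c_0$ is small enough and $2t<\epsilon$, one of $h,h'$ lies in $\mathcal O'_\epsilon$. This proves Theorem C. ∎

## 7. Proof of Proposition D

Let $\ell=2^{-n/d}<1/2$. Starting from the unit cube, repeatedly replace each cube by its $2^n$ corner cubes of ratio $\ell$. Generation $k$ consists of $\ell^{-kd}$ cubes of side $\ell^k$.

At the centre of each cube of generation $k$, place an open ball of radius $r_k=\frac14(\frac12-\ell)\ell^k$. The doubles of all these balls are disjoint. Let $\Omega$ be the union of the balls. Its boundary consists of their boundary spheres and the limiting Cantor set.

Suppose $\ell^{K+1}<s\le\ell^K$. The boundary is covered by the spheres of generations $k<K$ and the cubes of generation $K$. Since $d>n-1$, its $s$-neighbourhood has volume at most
$$Cs\sum_{k<K}\ell^{k(n-1-d)}+C\ell^{-Kd}s^n\le Cs^{n-d}.$$

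Let $\chi$ be a Lipschitz cutoff equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. On the double of each ball $B(x_0,r_k)$, put
$$v(x)=\theta\,\chi\Big(\frac{x-x_0}{r_k}\Big)\,\delta_{r_k}\frac{x-x_0}{r_k},$$
and put $v=0$ elsewhere. The pieces have disjoint supports and seminorms at most $C\theta$, so $v\in X$ for small $\theta>0$.

The set $v(\partial\Omega)$ is null, and each $y\ne0$ has preimages in only finitely many balls. Additivity of the degree gives
$$f_v=\sum_{k\ge0}\ell^{-kd}\,1_{\theta\delta_{r_k}B(0,1)}\quad\text{a.e.}$$
Thus $f_v\in L^1$, while $f_v^*(\sigma)\ge c\sigma^{-d/\tau}$ for small $\sigma$. So $f_v\notin L^{p_*,q}$ for any $q<\infty$. Lemma 2 gives $[f_v]_{p,q}=\infty$. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BP] T. Banchoff, W. Pohl, A generalization of the isoperimetric inequality, *J. Differential Geom.* 6 (1971).

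[BNQ] H. Boedihardjo, H. Ni, Z. Qian, Uniqueness of signature for simple curves, arXiv:1304.0755.

[Bo] P. Bouafia, Fractional currents and Young geometric integration, arXiv:2503.09298.

[BN] H. Brezis, H.-M. Nguyen, The Jacobian determinant revisited, *Invent. Math.* 185 (2011).

[Br] Yu. Brudnyi, Nonlinear piecewise polynomial approximation and multivariate BV spaces of a Wiener–L. Young type. I, arXiv:1511.03971.

[CK] P. Callahan, S. R. Kosaraju, A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields, *J. ACM* 42 (1995).

[CDDD] A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, Harmonic analysis of the space BV, *Rev. Mat. Iberoam.* 19 (2003), 235–263.

[CDPX] A. Cohen, R. DeVore, P. Petrushev, H. Xu, Nonlinear approximation and the space $BV(\mathbb R^2)$, *Amer. J. Math.* 121 (1999).

[DI] C. De Lellis, D. Inauen, Fractional Sobolev regularity for the Brouwer degree, *Comm. Partial Differential Equations* 42 (2017), 1510–1523.

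[FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

[G] G. Galvin, An elementary proof of an isoperimetric inequality for paths with finite $p$-variation, arXiv:1801.00303.

[H] B. Hunt, The Hausdorff dimension of graphs of Weierstrass functions, *Proc. Amer. Math. Soc.* 126 (1998).

[O] H. Olbermann, Integrability of the Brouwer degree for irregular arguments, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017), 933–959.

[S] I. Sauzedde, Lévy area without approximation, arXiv:2101.03992.

[Z] R. Züst, Functions of bounded fractional variation and fractal currents, *Geom. Funct. Anal.* 29 (2019); arXiv:1802.07125.
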